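# A short proof of the classification of cohomogeneity one Spin(7)-metrics with principal orbit $Q^{k,l,m}$ or $M^{k,l,0}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reidegeld classified the torsion-free Spin(7)-structures of cohomogeneity one with principal orbit $Q^{k,l,m}$ or $M^{k,l,0}$, and showed that their holonomy is $SU(4)$. We give one short proof for both families. One clause of the original statement is false: two families of metrics with principal orbit $M^{1,1,0}$ that were claimed to be singular are smooth, one on a manifold and one on an orbifold. We prove the corrected clause and all the other assertions at full strength.

## 1. The theorem

Let $G=\prod_{j=1}^s SU(n_j)$, where $(n_j)=(2,2,2)$ or $(3,2)$. The torus $T^s=U(1)^s$ acts by scalars on $S=\prod_j S^{2n_j-1}$, with quotient the complex threefold $B=\prod_j\mathbb{CP}^{n_j-1}$. The spaces $Q^{k,l,m}$ and $M^{k,l,0}$ are the homogeneous $G$-spaces $S/A$, where $A\subset T^s$ is a subtorus of codimension one. Put
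$$\kappa(u)=\prod_j u_j^{n_j},\qquad \nu=\gcd(n_j),\qquad A_0=(\ker\kappa)^0=\Big\{u:\prod_j u_j^{n_j/\nu}=1\Big\},\qquad P=S/A_0 .$$
Then $P=Q^{1,1,1}$ with $\nu=2$, or $P=M^{1,1,0}$ with $\nu=1$.

An invariant metric $dt^2+g_t$ on $(0,b)\times G/H$ is an *extension* of an invariant metric $g_0$ on $G/K$ if:

- $H\subset K$, and $K/H$ is a sphere of positive dimension modulo a finite group;
- $g_t$ tends to the pull-back of $g_0$ as $t\to0$.

The extension is *complete* if $b=\infty$. By the slice theorem, a cohomogeneity one Riemannian manifold or orbifold has this form near a singular orbit. The definition itself does not assume smoothness at $G/K$.

**Theorem.** *Let $M$ be a connected manifold or orbifold, not necessarily complete, with a torsion-free Spin(7)-structure $\Omega$. Suppose that $G$ acts on $M$, preserving $\Omega$, with principal orbits $S/A$.*

**(a)** *The principal orbits are equivariantly diffeomorphic to $P$.*

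**(b)** *The holonomy group is exactly $SU(4)$.*

**(c)** *There is at most one non-principal orbit, and exactly one if $M$ is complete. It is among the singular orbits in the table below.*

*Conversely, take any invariant metric on one of the five orbits in the table.*

**(d)** *Up to equivariant isometry, it has exactly one complete extension with holonomy $SU(4)$ and principal orbits of the form $S/A$. Every incomplete such extension is a restriction of this one. The complete extension is asymptotically conical.*

**(e)** *At the singular orbit the extension behaves as follows.*

| $P$ | singular orbit | behaviour |
|---|---|---|
| $Q^{1,1,1}$ | $S^2\times S^2\times S^2$ | cone angle $4\pi$; not smooth, even as an orbifold metric |
| $Q^{1,1,1}$ | $S^2\times S^2$ | smooth metric on a $\mathbb C^2$-bundle |
| $M^{1,1,0}$ | $\mathbb{CP}^2\times S^2$ | smooth metric on a $\mathbb C$-bundle |
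| $M^{1,1,0}$ | $\mathbb{CP}^2$ | smooth orbifold metric on a $\mathbb C^2/\mathbb Z_2$-bundle |
| $M^{1,1,0}$ | $S^2$ | smooth orbifold metric on a $\mathbb C^3/\mathbb Z_3$-bundle |

This contains Theorems 1 and 2 of Reidegeld [R], **with one necessary correction**. Theorem 2(3) of the arXiv version of [R] says that the metrics in rows 3 and 5 cannot be smooth orbifold metrics. Part (e) disproves this. The smoothness asserted there for row 4 holds in the orbifold sense, but the space is not a manifold. Section 7 locates the discrepancy.

### Previous work

The metrics themselves are known. They come from the bundle construction of Calabi [Ca], Bérard-Bergery [BB] and Page–Pope [PP]; see also Dancer–Wang [DW]. They were written down by Cvetič–Gibbons–Lü–Pope [CGLP, §5] and, in part, by Herzog–Klebanov [HK]. The classification is due to Reidegeld, and I know of no other proof of it.

His proof treats the two families separately. It computes normalisers in $SO(7)$ and $G_2$, and derives the Hitchin flow from explicit four-forms and Lie brackets. It then excludes the smaller holonomy groups in turn, tabulates the intermediate subgroups $K$, and applies the Eschenburg–Wang smoothness criterion in five cases. Freibert [Fr] proves related holonomy results for flows on Lie groups, by curvature computations and a separate exclusion of $Sp(2)$.

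### What is new

Apart from the correction, the contribution is the proof, which needs none of the steps just listed.

- A circle action splits $d\Omega=0$ into the Calabi–Yau equations, and these reduce to one linear equation.
- One argument with Killing fields gives full holonomy for every local solution. It uses neither Berger's list nor a curvature computation.
- One Betti number determines the singular orbits.
- One Cartesian formula proves smoothness in all four smooth cases.

I keep two ideas from [R]: comparing isotropy weights with those of $G_2$, and using the additional isometric circle action. No result of [R] is used. The moment map coordinate below is standard [HS], and the operators $\nabla X$ in Section 4 go back to Kostant [Ko].

## 2. Preliminaries

Besides the slice theorem and elementary Lie theory, we use two textbook facts [J].

**(F1)** A Spin(7)-form is pointwise equivalent to $\Omega_0=\frac12\omega_0^2+\operatorname{Re}\Psi_0$, where $\omega_0$ and $\Psi_0$ are the standard Kähler form and complex volume form of $\mathbb C^4$. (The convention of [R] differs by an irrelevant overall sign.) The group Spin(7) is transitive on unit vectors, with stabiliser $G_2$ of rank two. Hence
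$$\{\operatorname{diag}(1,\lambda_1,\lambda_2,\lambda_3)\in U(4):\lambda_1\lambda_2\lambda_3=1\}\tag{1}$$
is a maximal torus of the stabiliser of $(1,0,0,0)$.

**(F2)** An $SU(4)$-structure $(\omega,\Psi)$ with $d\omega=0$ and $d\Psi=0$ is parallel.

**Forms on $P$.** On $S^{2n-1}\subset\mathbb C^n$ let $\eta=\operatorname{Im}\sum\bar z_a\,dz_a$. The round metric is $\eta^2+g^{FS}$, and $d\eta$ is twice the Kähler form of the Fubini–Study metric $g^{FS}$. In polar coordinates,
$$dz_1\wedge\dots\wedge dz_n=r^{n-1}(dr+ir\eta)\wedge\tau ,$$
where $\tau$ is an $SU(n)$-invariant horizontal $(n-1,0)$-form on the sphere. The left side is closed, so $d\tau=in\,\eta\wedge\tau$.

Index these objects by the factors of $S$, and put
$$g_j=2n_j\,g_j^{FS},\qquad \rho_j=n_j\,d\eta_j,\qquad \theta=\sum_j n_j\eta_j,\qquad \sigma=\tau_1\wedge\dots\wedge\tau_s .$$
Thus $\rho_j$ is the Kähler form of $g_j$, and $u^*\sigma=\kappa(u)\sigma$ for $u\in T^s$. All four tensors are $G$-invariant and descend to $P$. They satisfy
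$$d\theta=\sum_j\rho_j,\qquad d\sigma=i\theta\wedge\sigma,\qquad \rho_j\wedge\sigma=0.\tag{2}$$
The map $\kappa:T^s/A_0\to U(1)$ has degree $\nu$. So the integral of $\theta$ over a fibre of $P\to B$ is $2\pi\nu$.

**Isotropy.** Let $o\in S$ be the tuple of first basis vectors, and let $L\subset G$ be the stabiliser of its image in $B$. Define $\varepsilon:L\to T^s$ by $l\cdot o=\varepsilon(l)\,o$. Then $S/A=G/H$, where $H=\varepsilon^{-1}(A)$ is connected.

The three-dimensional diagonal torus $T\subset G$ acts on $T_{[o]}B=\mathbb C^3$ by characters $\alpha_1,\alpha_2,\alpha_3$. In each factor of $G$, these are the ratios of the other diagonal entries to the first. Therefore $(\alpha_1,\alpha_2,\alpha_3):T\to U(1)^3$ is onto with finite kernel, and
$$\alpha_1\alpha_2\alpha_3=(\kappa\circ\varepsilon)^{-1}.\tag{3}$$

## 3. The local classification

Near a principal orbit, $M$ is the product of an interval and $G/H$, with metric $g=dt^2+g_t$.

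**Proposition 1.** *We have $G/H\cong P$. There are a coordinate $x$ on the interval, constants $c_j$ with $x+c_j>0$, and a function $\varphi(x)>0$ such that*
$$g=\frac{dx^2}{\varphi}+\varphi\,\theta^2+\sum_j(x+c_j)g_j,\qquad \frac{d}{dx}(p\varphi)=2p,\qquad p(x)=\prod_j(x+c_j)^{n_j-1}.\tag{4}$$
*Conversely, every metric (4) carries a $G$-invariant parallel $SU(4)$-structure.*

*Proof.* **The orbit.** Let $q=(t,[o])$. The two-torus $T_H=(T\cap H)^0$ acts on $T_qM=\mathbb R^2\oplus\mathbb C^3$, trivially on $\mathbb R^2$ and by the $\alpha_k$ on $\mathbb C^3$. It fixes $\Omega$ and $\partial_t$, so its image is a maximal torus of $G_2$. By (F1), we can identify $(T_qM,\Omega)$ with $(\mathbb C^4,\Omega_0)$ so that this image is (1). Comparing weights gives
$$\alpha_1^{\pm1}\alpha_2^{\pm1}\alpha_3^{\pm1}=1\quad\text{on }T_H$$
for some choice of signs.

The two signs belonging to an $SU(3)$ factor agree, because $T_H$ contains the circle $\operatorname{diag}(1,\lambda,\lambda^{-1})$ of that factor. The sign belonging to an $SU(2)$ factor can be changed by conjugating $H$ with the Weyl element of that factor. So we may take all signs equal. Then (3) gives $A=\varepsilon(T_H)=A_0$.

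**The form.** The three weight planes in $T_qM$ are non-trivial, pairwise inequivalent real representations of $T_H$. They are therefore the last three coordinate lines of $\mathbb C^4$. The first line is the fixed plane, spanned by $\partial_t$ and the fibre direction of $P\to B$.

On each weight plane, the complex structures of $\mathbb C^4$ and of $B$ agree up to sign. The three signs are equal, because in both cases the only linear relation among the weights is that their sum is zero. Complex conjugation of $\mathbb C^4$ preserves $\Omega_0$, so we may take these signs positive.

Also, $H$ acts irreducibly on the tangent space of each factor of $B$, so $g$ is a multiple of $g_j$ there. Hence $\Omega=\frac12\omega^2+\operatorname{Re}\Psi$ for an $SU(4)$-structure of the form
$$g=dt^2+f^2\theta^2+\sum_j a_jg_j,\qquad \omega=f\,dt\wedge\theta+\sum_j a_j\rho_j,\qquad \Psi=h\,(dt+if\theta)\wedge\sigma .$$
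Here $a_j>0$, $f$ is real and non-zero, and $h$ is complex, with $|h|^2$ a fixed positive multiple of $\prod_j a_j^{n_j-1}$.

By invariance, these formulas hold along the whole orbit. The coefficients are smooth in $t$: the metric determines $a_j$ and $f^2$, the orientation determines the sign of $f$, and then $\Omega-\frac12\omega^2$ determines $h$. Reversing $t$ if necessary, we take $f>0$.

**The equations.** The torus $T^s$ preserves $\omega$ and multiplies $\Psi$ by $\kappa$. So $d\Omega=0$ implies that $\frac12\omega^2+\operatorname{Re}(\lambda\Psi)$ is closed for every $\lambda\in U(1)$. Thus $d\Psi=0$ and $\omega\wedge d\omega=0$. In dimension eight, the Lefschetz map $\omega\wedge:\Lambda^3\to\Lambda^5$ is an isomorphism, so $d\omega=0$.

Write a dot for $d/dt$. By (2),
$$d\omega=\sum_j(\dot a_j-f)\,dt\wedge\rho_j,\qquad d\Psi=i\,(\dot hf+h\dot f-h)\,dt\wedge\theta\wedge\sigma .$$
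Define $x$ by $dx=f\,dt$, and put $\varphi=f^2$. Then $d\omega=0$ says that $a_j=x+c_j$. The equation $d\Psi=0$ says that
$$\frac{d(hf)}{dx}=\frac{hf}{\varphi}.$$
Equivalently, $h$ has constant argument and $\frac{d}{dx}(p\varphi)=2p$. This proves (4). The converse follows from the same formulas and (F2). ∎

This proves (a).

## 4. The holonomy

**Proposition 2.** *On any interval, a metric (4) has holonomy $SU(4)$.*

*Proof.* The holonomy group lies in $SU(4)$ by Proposition 1. Let $\mathfrak{hol}$ be its Lie algebra at $q=(x,[o])$. Use the splitting $T_qM=\mathbb C^4$ above, with coordinates numbered $0,1,2,3$, and let $J$ be the complex structure.

The group $G\times(T^s/A_0)$ has dimension at most $12$ and acts by holomorphic isometries. Let $W\subset\mathfrak u(4)$ be spanned by $J$ and the operators $(\nabla X)_q$, where $X$ runs over the Killing fields of this action. Then $\dim W\le13$.

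*The space $W$ normalises $\mathfrak{hol}$.* This is clear for $J$. For a Killing field $X$, compose the differential of its flow at $q$ with parallel transport back along the flow line. This gives a curve in the normaliser of the holonomy group, with initial velocity $(\nabla X)_q$.

*The space $W$ generates $\mathfrak u(4)$.* For $l\in T$, the isometry $(l,\varepsilon(l)^{-1})$ fixes $q$ and has differential $\operatorname{diag}(1,\alpha_1(l),\alpha_2(l),\alpha_3(l))$. Since $J\in W$, it follows that $W$ contains all diagonal matrices of $\mathfrak u(4)$. So the Lie algebra generated by $W$ is the sum of the diagonal and some real root spaces.

For $k=1,2,3$, choose a Killing field $X$ of $G$ whose value at $q$ is a non-zero vector in the $k$-th coordinate line. Along $x\mapsto(x,[o])$, the function $|X|^2$ is a positive constant times some $x+c_j$. Hence
$$g(\nabla_{\partial_x}X,X)=\tfrac12\,\partial_x|X|^2>0\quad\text{at }q .$$
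So the $(k,0)$ entry of $(\nabla X)_q$ is non-zero. The three root spaces $(k,0)$ therefore occur, and together with the diagonal they generate $\mathfrak u(4)$.

It follows that $\mathfrak{hol}$ is an ideal of $\mathfrak u(4)$, so it is $0$ or $\mathfrak{su}(4)$. Suppose it is $0$. Then the metric is flat, and each Killing field $X$ is locally affine with linear part $\nabla X$. Thus $W$ is closed under brackets, and $W=\mathfrak u(4)$. This contradicts $\dim W\le 13<16$. ∎

## 5. Non-principal orbits

Since $M$ is oriented, its orbifold points form an invariant set of codimension at least two. They therefore miss all seven-dimensional orbits.

By (4), the volume $v$ of a principal orbit is a constant times $\sqrt{p\varphi}$. Its mean curvature is
$$\frac{d}{dt}\log v=\frac1f>0.\tag{5}$$
So $v$ has no critical point, and the connected one-manifold of principal orbits is an interval rather than a circle. Thus (4) describes the whole union of principal orbits.

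As $x+c_j>0$, we may translate $x$ so that its lower endpoint is $0$. Then $c_j\ge0$, so $p$ is a cubic with non-negative coefficients. Consequently
$$p\varphi\ \ge\ 2\int_0^xp\ \ge\ \tfrac12\,xp .$$
The lower end is therefore at finite distance. If $M$ is complete, there must be a non-principal orbit there.

Any non-principal orbit lies at an end of the normal geodesic $t\mapsto(t,[o])$. Along this geodesic, $f$ is the length of a fixed Killing field from the Lie algebra of $T$. So $f$ stays bounded near that orbit. A seven-dimensional non-principal orbit would be minimal, because its isotropy group reverses the normal. By (5) and continuity of the mean curvature, this is impossible.

So a non-principal orbit $G/K$ is singular, and $v\to0$ there. As $v$ is increasing, this can happen only at $x=0$. The next two paragraphs use only that $g$ is an extension in the sense of Section 1.

Since $p\varphi\to0$ as $x\to 0$, we obtain
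$$\varphi(x)=\frac{2}{p(x)}\int_0^xp(y)\,dy,\qquad\text{and hence}\qquad \frac x2\le\varphi\le2x.\tag{6}$$
The metrics on the principal orbits thus converge to $\sum_j c_jg_j$. The kernel of this tensor is the tangent space of $K/H$. The group $K$ is connected, because $H$ and $K/H$ are. Therefore
$$G/K=\prod_{c_j>0}\mathbb{CP}^{n_j-1},\qquad\text{with metric}\quad g_0=\sum_jc_jg_j.\tag{7}$$

Suppose that $e$ of the $c_j$ vanish. Then $K/H$ is a circle bundle over a product of $e$ projective spaces, so the Gysin sequence gives $b_2(K/H)\ge e-1$. But $K/H$ is a finite quotient of an odd-dimensional sphere, so $b_2(K/H)=0$. Hence $e\le1$. This leaves the five orbits in the table and proves (c).

To finish (b), note that a parallel form defined off a closed submanifold $Z$ of codimension at least two extends across $Z$. Indeed, in a convex ball, transport the form radially from a point outside $Z$. The result is smooth. It agrees with the given form along every radial geodesic missing $Z$, and hence on a dense set.

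Applied in manifold or orbifold charts, this shows that $\omega$ and $\Psi$ extend to parallel forms on all of $M$. With Proposition 2, this proves (b).

## 6. Existence, uniqueness and smoothness

### Proof of (d)

By Schur's lemma, an invariant metric on an orbit in the table has the form (7) for unique constants $c_j$. We set $c_j=0$ for an absent factor.

Formulas (4) and (6) define an extension on $(0,\infty)\times P$. It has holonomy $SU(4)$ by Proposition 2. It is complete because $\varphi\le 2x$.

Now take any extension with holonomy $SU(4)$ and principal orbits $S/A$. The group $G$ is connected and semisimple. It therefore acts trivially on the line of parallel two-forms and on the complex line of parallel $(4,0)$-forms. So it preserves the Spin(7)-form $\frac12\omega^2+\operatorname{Re}\Psi$. By Sections 3 and 5, the extension is given by (4) and (6), with the constants determined by (7). This proves uniqueness.

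For the asymptotics, put $R=\sqrt{8x}$ and consider the cone metric
$$g_C=\frac{2\,dx^2}{x}+\frac x2\,\theta^2+x\sum_jg_j=dR^2+R^2\Big(\frac1{16}\theta^2+\frac18\sum_jg_j\Big).$$
The ratios of the coefficients of $g$ to those of $g_C$ are $x/(2\varphi)$, $2\varphi/x$ and $1+c_j/x$. By (6), these are rational functions of $1/x=8/R^2$ with value $1$ at infinity. Hence, measured with $g_C$,
$$|\nabla^k(g-g_C)|=O(R^{-2-k})\qquad\text{for all }k\ge0 .$$
So $g$ is asymptotically conical. ∎

### Proof of (e)

**Rows 2, 4 and 5.** Relabel the factors so that $c_1=0$. Write $n=n_1$ and $S=S^{2n-1}\times S'$. Then $p$ vanishes to order exactly $n-1$ at $0$. By (6),
$$\varphi=\frac{2x}{n}\,w(x),$$
where $w$ is rational, positive on $[0,\infty)$, and satisfies $w(0)=1$.

Put $x=r^2/(2n)$, and regard $(0,\infty)\times S^{2n-1}$ as $\mathbb C^n\setminus\{0\}$, with coordinate $z$ and $|z|=r$. Write $\theta=n(\eta_1+\beta)$, where $\beta$ is a one-form on $S'$. The pull-back of $g$ to $(\mathbb C^n\setminus\{0\})\times S'$ is
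$$\frac{dr^2}{w}+w\,r^2(\eta_1+\beta)^2+r^2g_1^{FS}+\sum_{j>1}(x+c_j)g_j .$$
Since $|dz+i\beta z|^2=dr^2+r^2(\eta_1+\beta)^2+r^2g_1^{FS}$, this equals
$$|dz+i\beta z|^2+\frac{w^{-1}-1}{r^2}\,(r\,dr)^2+\frac{w-1}{r^2}\,(r^2\eta_1+r^2\beta)^2+\sum_{j>1}(x+c_j)g_j.\tag{8}$$

The forms $r\,dr$ and $r^2\eta_1$ are the real and imaginary parts of $\sum\bar z_a\,dz_a$. Both fractions are smooth functions of $r^2$, because $w(0)=1$. So (8) is smooth on $\mathbb C^n\times S'$.

At $z=0$ it equals $|dz|^2+\sum_{j>1}c_jg_j$. The projection of $A_0$ to the torus acting on $S'$ is onto, with kernel $\mathbb Z_{n/\nu}$ acting by scalars on $\mathbb C^n$. Thus the kernel of (8) is exactly the tangent space of the $A_0$-orbit, at $z=0$ as well as elsewhere.

Being $A_0$-invariant, (8) descends to a smooth orbifold metric on $(\mathbb C^n\times S')/A_0$. This space is a bundle over the singular orbit with fibre $\mathbb C^n/\mathbb Z_{n/\nu}$. The values $(n,\nu)=(2,2),(2,1),(3,1)$ give rows 2, 4 and 5.

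**Row 3.** Here all $c_j$ are positive and $\nu=1$. Adjoin to $S$ a new first factor $S^1$, with $n=1$ and $c=0$. This changes neither $p$ nor $(P,\theta)$, because
$$(S^1\times S)/\{(u_0,u):u_0\kappa(u)=1\}=S/\ker\kappa=P .$$
Formula (8) now applies with $(n,\nu)=(1,1)$. It gives a smooth metric on a complex line bundle over $B$, namely the canonical bundle $\mathcal O(-3,-2)$.

**Row 1.** Here all $c_j$ are positive and $\nu=2$. By (6), $\varphi\sim2x$ as $x\to0$, so the distance to the singular orbit is $t\sim\sqrt{2x}$. The collapsing circle has length
$$2\pi\nu\sqrt\varphi\sim4\pi t .$$
For a smooth manifold or orbifold metric, this length would be asymptotic to $2\pi t/N$ for an integer $N\ge1$. So the metric is not smooth. ∎

In rows 2–5 the parallel forms extend across the singular orbit, by the argument at the end of Section 5. These spaces are therefore complete Spin(7)-manifolds or orbifolds with holonomy $SU(4)$. This completes the proof of the theorem.

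## 7. The discrepancy with [R]

This section is not needed for the proof. In [R, §5], the metric on $M^{1,1,0}$ is described by the lengths $a,b,c$ of three elements $e_1,e_5,e_7$ of the Lie algebra of $G$. With $(n_1,n_2)=(3,2)$, these elements satisfy
$$g_1(e_1,e_1)=6,\qquad g_2(e_5,e_5)=4,\qquad |\theta(e_7)|=4 .$$
So $a^2=6(x+c_1)$, $b^2=4(x+c_2)$ and $c=4\sqrt\varphi$. In these variables (4) becomes
$$\dot a=\frac{3c}{4a},\qquad \dot b=\frac{c}{2b},\qquad \dot c=4-\frac{3c^2}{2a^2}-\frac{c^2}{2b^2}.$$

The system printed in [R] is this one with $c$ replaced by $c/2$. The slopes $\dot c(0)=8,\,4,\,\frac83$ found there for rows 3, 4 and 5 should therefore be $4,\,2,\,\frac43$.

The orbit of $e_7$ through $[o]$ has period $\pi/2$. So the collapsing circles have lengths asymptotic to $2\pi t$, $\pi t$ and $2\pi t/3$. These are the correct values for $\mathbb C$, $\mathbb C^2/\mathbb Z_2$ and $\mathbb C^3/\mathbb Z_3$, whereas [R] tests all three against $2\pi t$. In row 4, the element $(I_3,-I_2)$ lies in $H$, so $K/H$ is $\mathbb{RP}^3$ and not $S^3$.

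The corrected table agrees with the earlier literature. Row 3 with $c_1=c_2$ is Calabi's smooth metric on the canonical bundle of $\mathbb{CP}^2\times\mathbb{CP}^1$; see [Ca] and [MS, §1.1]. A $\mathbb C^2/\mathbb Z_2$-bundle over $\mathbb{CP}^2$, as in row 4, appears in [CGLP, §6.2].
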